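\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Fq}{\mathcal{F}_{quad}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title[Stable cohomology in characteristic two]{Generic representations of orthogonal groups: stable cohomology in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the stable cohomology of the orthogonal and symplectic groups over $\FF$, and over every finite field of characteristic two, with coefficients in an arbitrary strict polynomial functor. The answer is an extension group over a Schur algebra, with values in the symmetric algebra of one explicit graded functor. For symmetric powers it is a polynomial algebra; for exterior and divided powers we give its Poincar\'e series. The main step is a formality theorem for the Frobenius twist.\\
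$\ $\\
\textit{Mathematics Subject Classification:} 20J06, 18A25, 20G10.\\
\textit{Keywords}: functor categories; quadratic forms over $\FF$; stable cohomology; Frobenius twist.
\end{abstract}

\maketitle

\section*{Introduction}

Over a finite field $k$, the stable cohomology of the general linear groups with polynomial coefficients consists of extension groups in the category $\F$ of functors between $k$-vector spaces, and these were computed for the classical functors in \cite{FFSS}. Vespa introduced the category $\Fq$ with a view to a similar theory for the orthogonal groups over $\FF$ \cite{V1}, and proved that its polynomial objects all come from $\F$ \cite{V2}. Djament and Vespa \cite{DV} then reduced the stable cohomology of the orthogonal and symplectic groups, over any finite field, to the groups
$$\Ext^*_\F(k[S^2],F)\quad\text{and}\quad \Ext^*_\F(k[\Lambda^2],F).$$
They evaluated these for the classical functors in odd characteristic, where $S^2$ and $\Lambda^2$ are summands of $\otimes^2$ and the problem reduces to the general linear one. Odd characteristic is also assumed in Pham's work on Frobenius twists \cite{Pham}, and in the comparison theorem of Djament and Touz\'e for these groups \cite{DT}. In characteristic two, the case for which $\Fq$ was designed, the answer was to our knowledge available only for very special coefficients, such as the identity functor \cite{DV}.

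This paper settles the case of characteristic two. Let $k=\mathbb{F}_q$ with $q=2^r$, and let $\Pc$ be the category of strict polynomial functors over $k$. Write $I$ for the identity functor, $F^{(s)}$ for the $s$th Frobenius twist of $F$, $F^\#$ for its dual, and $F\sh t$ for $F$ placed in cohomological degree $t$. Consider the graded functors
\begin{align*}
\mathcal{M}&=\bigoplus_{i\ge1,\ j\ge0}(I\otimes I^{(ri)})\sh{2q^ij},\\
\Y_{Sp}&=\Lambda^2\oplus\bigoplus_{j\ge1}\Lambda^2\sh{2j}\oplus\bigoplus_{t\ge1}I\sh t\oplus\mathcal{M},\\
\Y_{O}&=\Gamma^2\oplus\bigoplus_{j\ge1}\Lambda^2\sh{2j}\oplus\bigoplus_{t\ge2}I\sh t\oplus\mathcal{M}.
\end{align*}
The symmetric algebra $S^*\Y$ inherits a cohomological grading, and we put
$$\Ext^i_\Pc(F,S^*\Y)=\bigoplus_t\Ext^{i-t}_\Pc\big(F,(S^*\Y)^t\big).$$

\begin{thm*}
For $F$ a strict polynomial functor, there are isomorphisms, natural in $F$,
\begin{align*}
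H^*(Sp_\infty(k);F)&\simeq\Ext^*_\Pc(F^\#,S^*\Y_{Sp}),\\
H^*(O_\infty(k);F)&\simeq k[\delta]\otimes\Ext^*_\Pc(F^\#,S^*\Y_{O}),
\end{align*}
where $\delta$ has cohomological degree one.
\end{thm*}

If $F$ has degree $d$, the right-hand side only involves modules over the Schur algebra $S(d,d)$, which is finite dimensional and of finite global dimension. No relation between $q$ and $d$ is required. Every simple object of $\F$ underlies a strict polynomial functor \cite{Kuhn}, so the theorem applies to every simple polynomial object of $\Fq$. The non-polynomial objects of $\Fq$ are not treated here.

For symmetric powers we also determine the products.

\begin{thm*}
There are isomorphisms of bigraded algebras
\begin{align*}
H^*(Sp_\infty(k);S^*)&\simeq k[x_t,\ \xi_{i,j}\mid t\ge1,\ i\ge1,\ j\ge0],\\
H^*(O_\infty(k);S^*)&\simeq k[\delta,\ Q,\ x_t,\ \xi_{i,j}\mid t\ge2,\ i\ge1,\ j\ge0],
\end{align*}
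with $Q\in H^0(S^2)$, $x_t\in H^t(S^1)$ and $\xi_{i,j}\in H^{2q^ij}(S^{q^i+1})$.
\end{thm*}

The classes $x_t$ have no counterpart in odd characteristic, where the central element $-1$ kills the cohomology of functors of odd degree. Exterior powers, divided powers and Schur functors are treated in section \ref{4}.

These results rest on the following description of the Frobenius twist for the algebraic groups. Here $V$ is the natural representation.

\begin{thm*}
Let $F$ be homogeneous of degree $d$ and let $n\ge\max(3,2^sd)$. The rational cohomology $H^*(G,F(V^{(s)}))$ is isomorphic to $\Ext^*_\Pc(F^\#,S^*\Y)$, where
\begin{align*}
\Y&=\Lambda^2\oplus\bigoplus_{1\le j<2^s}\Lambda^2\sh{2j}\oplus\bigoplus_{1\le t<2^s}I\sh t&&\text{for }G=Sp_{2n},\\
\Y&=\Gamma^2\oplus\bigoplus_{1\le j<2^s}\Lambda^2\sh{2j}\oplus\bigoplus_{2\le t\le2^s}I\sh t&&\text{for }G=SO_{2n}.
\end{align*}
\end{thm*}

The analogue for $GL_n$ is due to Cha\l upnik \cite{Cha} and Touz\'e \cite{T12,T13}. From them we borrow the derived adjoint of the twist, and its computation by injective coresolutions of twisted symmetric powers, which in characteristic two go back to \cite{FLS,FS}. In our situation this gives the symmetric algebra on a complex such as $\Lambda^2\to\otimes^2\to\Lambda^2$. That complex does not split, which is the main difficulty. We show that its symmetric algebra is nevertheless formal, by combining the coproduct with a retraction supplied by the Steinberg module. The use of the Steinberg module to invert the Frobenius twist is classical \cite[II.10]{Jan}.

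Section \ref{1} collects the background and section \ref{2} proves the formality theorem. Section \ref{3} passes to the finite groups, by a comparison theorem in the spirit of \cite{FFSS,DT} which is valid for all $q$, including $q=2$. Section \ref{4} deduces the results stated above.

\section{The categories $\F$ and $\Pc$: some recollections}\label{1}

Throughout, $k=\mathbb{F}_q$ with $q=2^r$; in particular no signs occur. The objects of $\F$ are the functors from finite dimensional $k$-vector spaces to $k$-vector spaces. We refer to \cite{FS} for the category $\Pc=\bigoplus_d\Pc_d$. The word \emph{degree}, used alone for a functor, refers to $d$. The duality $F^\#(V)=F(V^*)^*$ exchanges $S^d$ and $\Gamma^d$, and fixes $\Lambda^d$ and $I^{(s)}$. For $F$ in $\Pc_d$, the Yoneda lemma reads
$$\Hom(\Gamma^d(W^*\otimes-),F)=F(W),\qquad\Hom(F,S^d(W\otimes-))=F^\#(W),$$
and the functors $S^d(W\otimes-)$ are injective cogenerators. For $n\ge d$, evaluation on $k^n$ identifies $\Pc_d$ with the finite dimensional modules over the Schur algebra $S(n,d)$. It also embeds $D^b(\Pc_d)$ fully faithfully in the derived category of $GL_n$-modules. The forgetful functor $\Pc\to\F$ is exact and identifies $F^{(r)}$ with $F$.

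We also use functors of several variables. In both settings, precomposition by the direct sum and by the diagonal are adjoint on either side, at the level of extension groups. This gives Pirashvili's vanishing lemma, see \cite{FS,FFSS}.

\begin{lm}\label{pir}
Let $J$ be a functor of several variables, ordinary or strict polynomial, which is additive in the variable $V$. Then $\Ext^*(P,J)=0$ if $P$ does not depend on $V$. The same holds if $P$ is the restriction to $V'=V$ of a functor which vanishes when $V=0$ and when $V'=0$.
\end{lm}

\begin{thm}[\cite{FLS,FS,FFSS}]\label{fls}
For $i<2^{b+1}$, the forgetful map
$$\Ext^i_\Pc(I^{(b)},I^{(b)})\to\Ext^i_\F(I^{(b)},I^{(b)})$$
is bijective.
\end{thm}

The following notation is fixed: in the symplectic case $X=Y=\Lambda^2$, and in the orthogonal case $X=S^2$ and $Y=\Gamma^2$. Thus $Y=X^\#$. Let $V_n$ be the dual of the hyperbolic space $k^{2n}$, so that the form is an element of $X(V_n)$. Let $G_n$ be its finite automorphism group, $Sp_{2n}(k)$ or $O_{n,n}(k)$. The stable cohomology is
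$$H^*(G_\infty;F)=\varprojlim_nH^*(G_n;F(V_n)).$$
We state the theorem of Djament and Vespa in its dual, cohomological, form. Here $k[X]$ is the functor sending $V$ to the vector space with basis the set $X(V)$.

\begin{thm}[\cite{DV,FP}]\label{dv}
For $F$ in $\Pc$, evaluation on the forms and the cup product induce an isomorphism
$$H^*(G_\infty;k)\otimes\Ext^*_\F(k[X],F)\xrightarrow{\ \simeq\ }H^*(G_\infty;F).$$
Moreover $H^*(Sp_\infty(k);k)=k$ and $H^*(O_\infty(k);k)=H^*(\mathbb{Z}/2;k)=k[\delta]$.
\end{thm}

We now turn to algebraic groups. The notation $SO_{2n}$ stands for the connected split orthogonal group, and $C^*(G,-)$ for the Hochschild complex. Let $G$ be $GL_n$, $Sp_{2n}$ or $SO_{2n}$, let $\varphi$ be its Frobenius endomorphism, and let $N^\varphi$ be the pullback of a module $N$ along $\varphi$. Each of these groups has a character which pairs to $1$ with every simple coroot. The simple module $\St$ with this highest weight is absolutely simple, projective and injective over $\ker\varphi$ \cite[II.3.18, II.10.2]{Jan}.

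\begin{lm}\label{st}
\begin{enumerate}
\item The composite of the natural maps
$$C^*(G,N)\to C^*(G,N^\varphi)\to C^*(G,\End(\St)\otimes N^\varphi)$$
is a quasi-isomorphism.
\item If $C,C'$ are in $D^b(\Pc_d)$ and $C^{(1)}\simeq C'^{(1)}$, then $C\simeq C'$.
\end{enumerate}
\end{lm}

\begin{proof}
The cohomology of $\ker\varphi$ with coefficients in $\End(\St)$ is $k$, in cohomological degree zero. The Hochschild--Serre spectral sequence gives (1). For (2), evaluate on $k^n$ with $n\ge d$, and apply the exact functor $\Hom_{\ker\varphi}(\St,\St\otimes-)$, which sends $N^\varphi$ to $N$.
\end{proof}

The next result is of the type proved by Touz\'e in \cite{T10}. We include the argument, since it is needed in characteristic two.

\begin{prop}\label{inv}
Let $G$ be $Sp_{2n}$ or $SO_{2n}$, let $V=V_n$ and assume $n\ge\max(3,m)$.
\begin{enumerate}
\item The $G$-module $S^m(U\otimes V)$ is acyclic. Its invariants are $S^{m/2}(Y(U))$, as a strict polynomial functor of $U$; they vanish if $m$ is odd.
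\item For $F$ in $\Pc_m$, we have $H^*(G,F(V))\simeq\Ext^*_\Pc(F^\#,S^*Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The variety $G/P$ of isotropic lines is a projective space or a smooth quadric. So the costandard module of highest weight $a\varpi_1$ is $S^a(V)$ for $Sp_{2n}$, and $S^a(V)/S^{a-2}(V)$ for $SO_{2n}$. Hence $S^a(V)$ has a good filtration, and so has $S^m(U\otimes V)$, by \cite[II.4.21]{Jan}. Therefore $S^m(U\otimes V)$ is acyclic, and its invariants have the same dimension as in characteristic zero.

Pulling back the form gives a morphism $\Hom(U,V^*)\to X(U^*)$, which is surjective if $\dim U=n$. For such $U$, the induced map $S^*(Y(U))\to S^*(U\otimes V)^G$ is injective. It is then bijective, by the fundamental theorems of invariant theory in characteristic zero. Since $m\le n$, it is bijective in degree $m$ for all $U$. This proves (1).

For (2), evaluation on the form defines a morphism of $\delta$-functors
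$$\Ext^*_\Pc(\Gamma^*X,F)\to H^*(G,F(V)).$$
By (1) it is bijective for injective $F$, hence for all $F$.
\end{proof}

\section{Formality of the Frobenius twist}\label{2}

Let $\D=\prod_dD^b(\Pc_d)$. The functor $C\mapsto C^{(1)}$ has a right adjoint $K:\D\to\D$ \cite{Cha}, given by
$$KC(W)=R\Hom(\Gamma^*(W^*\otimes I^{(1)}),C).$$
The coproduct of $\Gamma^*$ induces maps $KC\otimes KC'\to K(C\otimes C')$, so $K$ sends algebras to algebras.

\begin{defi}\label{elem}
A graded functor $\Y$ is \emph{elementary} if it is a direct sum of functors from the left-hand column below, with $t\ge0$ and $j\ge1$, and with finitely many summands of each degree. We let $\Y'$ be the result of the substitutions
$$\begin{array}{rcl}
I\sh t&\mapsto&I\sh{2t},\\
(I\otimes I^{(j)})\sh t&\mapsto&(I\otimes I^{(j)})\sh{2t}\oplus(I\otimes I^{(j)})\sh{2t+2^{j+1}},\\
\Lambda^2\sh t&\mapsto&\Lambda^2\sh{2t}\oplus\Lambda^2\sh{2t+2}\oplus I\sh{t+1},\\
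\Gamma^2\sh t&\mapsto&\Gamma^2\sh{2t}\oplus\Lambda^2\sh{2t+2}\oplus I\sh{t+2}.
\end{array}$$
The $s$th iterate is denoted by $\Y^{[s]}$.
\end{defi}

We regard $S^*\Y$ as an object of $\D$ with zero differential. This section is devoted to the following theorem and its consequences.

\begin{thm}\label{formal}
For $\Y$ elementary, $K(S^*\Y)\simeq S^*(\Y')$ in $\D$. Moreover the cohomology of $K(S^*\Y)$ is isomorphic to $S^*(\Y')$ as a functor in graded algebras.
\end{thm}

\subsection{An explicit model for $K$}
If $(M,\partial)$ is a complex, we extend $\partial$ to a derivation of the ordinary symmetric algebra $S^*M$. Its square is a derivation which vanishes on $M$, so it is zero. Thus $S^*M$ is a differential graded Hopf algebra, in which $M$ is primitive.

\begin{lm}\label{marg}
Suppose that $M=H\oplus U\oplus\partial U$, where $\partial$ is zero on $H$ and injective on $U$. The subalgebra $S^*(H\oplus U^{(1)})$ generated by $H$ and by the squares of the elements of $U$ maps isomorphically onto the cohomology of $S^*M$.
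\end{lm}

\begin{proof}
By the K\"unneth formula, it suffices to treat $k[x,y]$ with $\partial x=y$. Here $\partial(x^ay^b)=ax^{a-1}y^{b+1}$, so the cohomology is $k[x^2]$.
\end{proof}

Let $A$ be the complex with basis $e_0,e_1$, in cohomological degrees $0,1$, and with $\partial e_0=e_1$. For $C$ in $\Pc$, the group $GL(A)$ acts on $C(W\otimes A)$. We grade this space by the weight in $e_1$, and we let $\partial\in\mathfrak{gl}(A)$ act. Since $\partial^{[2]}=0$, we obtain a complex of strict polynomial functors of $W$, denoted by $TC$. For a complex $C$, we take the total complex. Note that $T(C\otimes C')=TC\otimes TC'$, and that $T(S^*Z)=S^*(TZ)$ for a functor $Z$.

\begin{prop}\label{model}
There is an isomorphism $(KC)^{(1)}\simeq TC$ in $\D$, compatible with products.
\end{prop}

\begin{proof}
By Lemma \ref{marg}, squaring is a quasi-isomorphism of algebras
$$S^*(W^{(1)}\otimes V^{(1)})\to S^*(W\otimes A\otimes V).$$
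Dually, $\Gamma^*((W\otimes A)^*\otimes-)$ is a projective resolution of $\Gamma^*(W^{(1)*}\otimes I^{(1)})$, natural in $W$ and compatible with coproducts. Apply $\Hom(-,C)$ and the Yoneda lemma.
\end{proof}

\subsection{Splitting off the cohomology of degree zero}

Say that a bounded complex $M$ of functors, concentrated in cohomological degrees $\ge0$, is \emph{retractile} if there is a morphism $\rho:S^*M\to H^0(S^*M)$ in $\D$ which induces the identity on $H^0$.

\begin{prop}\label{retr}
The complexes $T\Lambda^2$ and $T\Gamma^2$ are retractile.
\end{prop}

\begin{proof}
Fix $d$, and take $G$ and $V$ as in Proposition \ref{inv}, with $n\ge\max(3,2d)$. Put $N=S^d(W^{(1)}\otimes V)$, so that $N^\varphi=S^d(W^{(1)}\otimes V^{(1)})$. By Lemma \ref{marg} and Proposition \ref{inv}, the complex $S^{2d}(W\otimes A\otimes V)$ is an acyclic resolution of the $G$-module $N^\varphi$, and its complex of invariants is $S^d(TY)(W)$. Hence
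$$S^d(TY)\simeq C^*(G,N^\varphi).$$
The right-hand side is a complex of strict polynomial functors of $W$ with infinite dimensional values. This is harmless, since $D^b(\Pc_{2d})$ is a full subcategory of the derived category of all modules over the Schur algebra.

The maps of Lemma \ref{st}(1) are natural in $W$. They provide a retraction of $C^*(G,N)\to C^*(G,N^\varphi)$ in the derived category. Now $N$ is acyclic, and $H^0(G,N)=H^0(G,N^\varphi)$. So this retraction is the required morphism on $S^d(TY)$.
\end{proof}

\begin{lm}\label{split}
Let $M$ be retractile, with $\partial$ injective on $M^0$, and let $\overline M=M/(M^0\oplus\partial M^0)$. There is an isomorphism in $\D$
$$S^*M\simeq S^*\big((M^0)^{(1)}\big)\otimes S^*\overline M,$$
which is multiplicative on cohomology.
\end{lm}

\begin{proof}
By Lemma \ref{marg}, $H^0(S^*M)=S^*((M^0)^{(1)})$. Let $\pi:S^*M\to S^*\overline M$ be the projection and $\Delta$ the coproduct, and consider $(\rho\otimes\pi)\circ\Delta$. On cohomology, $\rho$ induces the projection onto $H^0$, which is a morphism of algebras. So the composite is multiplicative on cohomology.

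Evaluate on a space $W$, and choose a graded decomposition $M(W)=H\oplus U\oplus\partial U$ as in Lemma \ref{marg}. Then $U^0=M^0(W)$, and $\overline M(W)=H\oplus U^{>0}\oplus\partial U^{>0}$. The cohomology of $S^*M(W)$ is the symmetric algebra on $H\oplus U^{(1)}$, whose elements are primitive. The composite sends $(U^0)^{(1)}$ identically to the generators of the first factor, and $H\oplus(U^{>0})^{(1)}$ identically to those of the second. It is therefore a quasi-isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{formal}}
By Proposition \ref{model} and Lemma \ref{st}(2), it suffices to give an isomorphism $T(S^*\Y)\simeq S^*(\Y')^{(1)}$ which is multiplicative on cohomology. The statement on algebras then follows, because the twist is fully faithful on $\Pc$.

Both sides turn direct sums in $\Y$ into tensor products, so we may assume that $\Y=Z\sh t$ has a single summand. Changing $0$ into $t$ shifts $S^d(TZ)$ by $dt$. The generators found below lie in $S^2(TZ)$, except for the copies of $I^{(1)}$ in cases (2) and (3), which lie in $S^1(TZ)$. This accounts for the dependence on $t$ in Definition \ref{elem}, and we may assume $t=0$.

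\begin{enumerate}
\item \emph{The cases $Z=I$ and $Z=I\otimes I^{(j)}$.}

The operator $\partial$ acts by zero on $A^{(j)}$, which lies in cohomological degrees $0$ and $2^j$. So $TZ=U\oplus\partial U$ naturally, with $U=I$ in the first case and $U=Z\oplus Z\sh{2^j}$ in the second. Lemma \ref{marg} gives a natural quasi-isomorphism of algebras $S^*(U^{(1)})\to S^*(TZ)$, as required.

\item \emph{The case $Z=\Lambda^2$.}

The complex $M=T\Lambda^2$ is
$$\Lambda^2\to\otimes^2\to\Lambda^2,\qquad v\wedge w\mapsto v\otimes w+w\otimes v,\quad v\otimes w\mapsto v\wedge w.$$
So $\overline M$ is the surjection $S^2\to\Lambda^2$, in cohomological degrees $1$ and $2$. By Proposition \ref{retr} and Lemma \ref{split}, it remains to identify $S^*\overline M$.

Write $[vw]$ for the element $vw$ of $\overline M{}^1=S^2$, and consider the cycles
$$[v^2]\in S^1(\overline M),\qquad[vw]^2+[v^2][w^2]\in S^2(\overline M).$$
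They are additive and Frobenius semilinear in $v$ and in $w$, and the second vanishes for $v=w$. They thus define a natural morphism of algebras
$$S^*\big(I\sh1\oplus\Lambda^2\sh2\big)^{(1)}\to S^*\overline M.$$
For a basis $(w_a)$ of $W$, Lemma \ref{marg} shows that the cohomology of the target is polynomial on the $[w_a^2]$ and the $[w_aw_b]^2$, $a<b$. So this morphism is a quasi-isomorphism.

\item \emph{The case $Z=\Gamma^2$.}

The complex $M=T\Gamma^2$ is $\Gamma^2\to\otimes^2\to\Gamma^2$, where the first map is the inclusion and the second is the norm. So $\overline M=N[-1]$, where $N$ is the injection $\Lambda^2\to\Gamma^2$ in cohomological degrees $0$ and $1$.

The complex $N$ is a subcomplex of $T\Lambda^2$, and $S^*N\to S^*(T\Lambda^2)$ is bijective on $H^0$. Hence $N$ is retractile. Since $\overline N=I^{(1)}\sh1$, Lemma \ref{split} gives
$$S^*N\simeq S^*\big(\Lambda^2\oplus I\sh1\big)^{(1)}.$$
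As $S^d(N[-1])=S^d(N)[-d]$, we get $S^*\overline M\simeq S^*(\Lambda^2\sh2\oplus I\sh2)^{(1)}$. Proposition \ref{retr} and Lemma \ref{split}, applied to $M$, finish the proof.\qed
\end{enumerate}

\subsection{Consequences for iterated twists}

\begin{cor}\label{iter}
Let $\Y$ be elementary and let $F$ be in $\Pc$.
\begin{enumerate}
\item We have $\Ext^*_\Pc(F^{(s)},S^*\Y)\simeq\Ext^*_\Pc(F,S^*\Y^{[s]})$, naturally in $F$.
\item The algebra $\Ext^*_\Pc(\Gamma^*(W^*\otimes I^{(s)}),S^*\Y)$ is isomorphic to $S^*(\Y^{[s]}(W))$, naturally in $W$.
\item If $\Y$ is concentrated in cohomological degree zero, the map
$$\Ext^*_\Pc(F,S^*\Y)\to\Ext^*_\Pc(F^{(1)},S^*\Y),$$
given by twisting and composing with the squaring map $(S^*\Y)^{(1)}\to S^*\Y$, is injective.
\end{enumerate}
\end{cor}

\begin{proof}
By induction, $R_s=K^s(S^*\Y)$ is isomorphic to $S^*\Y^{[s]}$ in $\D$. This gives (1).

The algebra in (2) is $H^*(R_s)(W)$; it is commutative. Assume that (2) holds for $s$, and filter $H^*(KR_s)$ by the images of the $H^*(K\tau_{\le t}R_s)$. This filtration is multiplicative. Since $R_s$ is formal, it splits as a filtration of functors, and the associated graded algebra is $H^*K(H^*R_s)$. By Theorem \ref{formal}, the latter is $S^*\Y^{[s+1]}$. Lifting the generators through the splitting gives a morphism of algebras $S^*\Y^{[s+1]}\to H^*(R_{s+1})$. It is bijective, since it is so on the associated graded algebras.

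The map in (3) is composition with the adjoint $\eta:S^*\Y\to K(S^*\Y)$ of the squaring map. Squaring is injective, so $H^0(\eta)$ is injective. The part of $\Y'$ in cohomological degree zero is $\Y$, so $H^0(\eta)$ is bijective by comparison of dimensions. As $K(S^*\Y)$ is formal, $\eta$ has a retraction.
\end{proof}

An induction on $s$, using Definition \ref{elem}, gives
\begin{equation}\label{list}
\begin{aligned}
(\Lambda^2)^{[s]}&=\Lambda^2\oplus\bigoplus_{1\le j<2^s}\Lambda^2\sh{2j}\oplus\bigoplus_{1\le t<2^s}I\sh t,\\
(\Gamma^2)^{[s]}&=\Gamma^2\oplus\bigoplus_{1\le j<2^s}\Lambda^2\sh{2j}\oplus\bigoplus_{2\le t\le2^s}I\sh t,\\
(I\otimes I^{(a)})^{[s]}&=\bigoplus_{0\le j<2^s}(I\otimes I^{(a)})\sh{2^{a+1}j}.
\end{aligned}
\end{equation}
Together with Proposition \ref{inv}(2) and Corollary \ref{iter}(1), this proves the third theorem of the introduction.

\section{Comparison with the category $\F$}\label{3}

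\subsection{Definition of the comparison map}
For the moment, let $X$ be any finite direct sum of copies of $\otimes^2$, $S^2$, $\Lambda^2$ and $I^{(1)}$. Its cross-effect is defined by $X(V\oplus V')=X(V)\oplus X(V')\oplus\cro X(V,V')$. Put
$$\widetilde X(V)=X(V)\oplus\bigoplus_{i\ge1}\cro X(V,V^{(ri)}),\qquad P_X=\Gamma^*\widetilde X.$$
The construction $X\mapsto\widetilde X$ is exact, and the homogeneous components of $P_X$ lie in $\Pc$.

For $x\in X(V)$, let $\widetilde x$ have first component $x$, and $i$th component the image of $x$ under
$$X(V)\xrightarrow{X(\mathrm{diag})}X(V\oplus V)\to\cro X(V,V)=\cro X(V,V^{(ri)}).$$
The formula $[x]\mapsto\sum_m\gamma_m(\widetilde x)$ defines a morphism $e$ in $\F$ from $k[X]$ to each homogeneous component of $P_X$. It is natural in $X$, and compatible with coproducts and with the exponential isomorphisms. If $v:P_X\to P_X^{(r)}$ is the Verschiebung, dual to the $q$th power map, then $v\circ e=e$.

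For $F$ in $\Pc_d$, set
$$E^*_X(F)=\varinjlim_s\Ext^*_\Pc(P_X,F^{(rs)}),$$
where the transition maps twist $r$ times and precompose with $v$. Forgetting the strict structure and precomposing with $e$ gives a morphism of $\delta$-functors, compatible with products,
$$\Phi_X:E^*_X(F)\to\Ext^*_\F(k[X],F).$$

\begin{thm}\label{comp}
For $X=S^2$ or $\Lambda^2$, and for every $F$ in $\Pc_d$, the map $\Phi_X$ is an isomorphism.
\end{thm}

We treat additive functors first, then their tensor products, then the general case. We write $k[M]=k\oplus\overline k[M]$, where $\overline k[M]$ is spanned by the $[x]-[0]$. The map $e$ sends $\overline k[X]$ to $\Gamma^{>0}\widetilde X$. We also need the bifunctor
$$B(V,V')=V\otimes V'\ \oplus\ \bigoplus_{i\ge1}\big(V\otimes V'^{(ri)}\oplus V^{(ri)}\otimes V'\big).$$

\subsection{Additive functors}

\begin{lm}\label{add}
Theorem \ref{comp} holds for $F=I^{(a)}$.
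\end{lm}

\begin{proof}
We let $X$ vary. By the exponential property and Lemma \ref{pir}, the source and the target of $\Phi_X$ are additive functors of $X$.

Consider an exact sequence $0\to X'\to X\to X''\to0$. The bar construction, with terms $X\oplus X'^{\oplus j}$, is a simplicial resolution of $X''$. On each vector space it is homotopy equivalent to a constant simplicial object. It therefore yields resolutions of $k[X'']$ and of $P_{X''}$, compatible with $e$ and $v$. By additivity, the associated spectral sequences have two columns after normalization. Hence both sides of $\Phi$ have long exact sequences, and $\Phi$ is a morphism between them.

For $X=\otimes^2$, the functors $\overline k[X]$ and $\Gamma^{>0}\widetilde X$ are the diagonals of $\overline k[V\otimes V']$ and $\Gamma^{>0}B$. So both sides vanish, by Lemma \ref{pir}.

For $X=I^{(1)}$, the functor $k[X]\simeq k[I]$ is projective, and the target is $k$ in cohomological degree zero. We have $\widetilde X=X$. The differential of $T(S^*X)$ is zero, so $K(S^*X)\simeq S^*(I\oplus I\sh2)$. Let $b=a+rs\ge1$. By duality and Corollary \ref{iter}, $\Ext^*_\Pc(P_X,I^{(b)})$ is one-dimensional in cohomological degrees $0$ and $2^b$, and zero otherwise. Its generator in cohomological degree zero is an iterated Verschiebung, whose image under $\Phi_X$ is the non-zero map $[w^{(1)}]\mapsto w^{(b)}$. So $\Phi_{I^{(1)}}$ is bijective.

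Finally, use the exact sequences
$$0\to\Lambda^2\to\otimes^2\to S^2\to0,\qquad0\to I^{(1)}\to S^2\to\Lambda^2\to0.$$
Suppose that $\Phi_{\Lambda^2}$ is bijective in cohomological degrees $<t$; this is vacuous for $t=0$. The first sequence shows that $\Phi_{S^2}$ is bijective in cohomological degrees $\le t$. The second sequence and the five lemma then show that $\Phi_{\Lambda^2}$ is bijective in cohomological degree $t$.
\end{proof}

\subsection{Tensor products of additive functors}

\begin{lm}\label{edge}
The map of extension groups of bifunctors
$$\varinjlim_s\Ext^*\big(\Gamma^{>0}B,I^{(a+rs)}\boxtimes I^{(b+rs)}\big)\to\Ext^*\big(\overline k[V\otimes V'],I^{(a)}\boxtimes I^{(b)}\big),$$
defined in the same way as $\Phi$, is bijective.
\end{lm}

\begin{proof}
By symmetry we may assume $a\le b$. A functor $F$ of $\Pc_m$ has structure maps from $\Gamma^m(V\otimes U)$ and from $k[V\otimes U]$ to $F(V)\otimes F^\#(U)$. These are compatible with $[x]\mapsto\gamma_m(x)$. They induce maps
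\begin{align*}
\Ext^*_\Pc(F^{\#(c)},F')&\to\Ext^*\big(\Gamma^m(V\otimes V'^{(c)}),F\boxtimes F'\big),\\
\Ext^*_\F(F^{\#},F')&\to\Ext^*\big(k[V\otimes V'],F\boxtimes F'\big).
\end{align*}
Both are bijective, as in \cite{FF}. Indeed, if $F'$ is a standard injective, the Yoneda lemma in $V'$ turns the target into extension groups from a standard projective to $F$. Both sides are then the same value of $F$, in cohomological degree zero. The general case follows by taking an injective resolution of $F'$.

So the target in the lemma is $\Ext^*_\F(I^{(a)},I^{(b)})$. It vanishes unless $r$ divides $b-a$, as one sees from the action of homotheties.

In the source, expand $\Gamma^{>0}B$ by the exponential property. By Lemma \ref{pir}, only the divided powers of a single summand of $B$ contribute. Comparing bidegrees, this summand must be $V\otimes V'^{(b-a)}$. So the source also vanishes unless $r$ divides $b-a$. In the remaining case, the map at stage $s$ is the forgetful map
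$$\Ext^*_\Pc(I^{(b+rs)},I^{(b+rs)})\to\Ext^*_\F(I^{(b)},I^{(b)}),$$
and Theorem \ref{fls} applies.
\end{proof}

\begin{prop}\label{tens}
Theorem \ref{comp} holds for $F=I^{(a_1)}\otimes\cdots\otimes I^{(a_m)}$.
\end{prop}

\begin{proof}
The case $m=0$ is clear. In general, the sum-diagonal adjunction replaces $F$ by $V_1^{(a_1)}\otimes\cdots\otimes V_m^{(a_m)}$. Since $\cro X(V,V')=V\otimes V'$, it replaces $k[X]$ and $P_X$ by
$$\bigotimes_jk[X(V_j)]\otimes\bigotimes_{j<l}k[V_j\otimes V_l]\quad\text{and}\quad\bigotimes_jP_X(V_j)\otimes\bigotimes_{j<l}\Gamma^*B(V_j,V_l).$$
The map $e$ respects these factorizations.

Write each factor as the sum of $k$ and its reduced part, and expand. By Lemma \ref{pir}, a term contributes only if each variable occurs in exactly one reduced factor. Such terms correspond to the partitions of $\{1,\ldots,m\}$ into singletons and pairs. On each of them, the K\"unneth formula identifies $\Phi_X$ with a tensor product of the isomorphisms of Lemmas \ref{add} and \ref{edge}. This formula applies because the groups in those lemmas are finite dimensional in each cohomological degree.
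\end{proof}

\subsection{Proof of Theorem \ref{comp}}
We use the standard d\'evissage by cross-effects. Let $\cro_mF$ be the summand of $F(V_1\oplus\cdots\oplus V_m)$ of positive degree in each variable. Let $\mathcal{C}_m$ be the Serre subcategory of $\Pc_d$ on which $\cro_{m+1}$ vanishes. Then $\mathcal{C}_{-1}=0$ and $\mathcal{C}_d=\Pc_d$. Assume that $\Phi_X$ is bijective on $\mathcal{C}_{m-1}$, and let $F$ be in $\mathcal{C}_m$.

The functor $\cro_mF$ is additive in each variable. By Steinberg's tensor product theorem, its composition factors are of the form $I^{(a_1)}\boxtimes\cdots\boxtimes I^{(a_m)}$. So its diagonal $J$ lies in $\mathcal{C}_m$, and $\Phi_X$ is bijective on $J$ by Proposition \ref{tens}.

The diagonal map $V\to V^{\oplus m}$ induces a morphism $F\to J$. After applying $\cro_m$, this morphism has a retraction, given by the projections of $V_1\oplus\cdots\oplus V_m$ onto its summands. Hence there are exact sequences
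$$0\to F_0\to F\to F_1\to0,\qquad0\to F_1\to J\to F_2\to0,$$
with $F_0$ in $\mathcal{C}_{m-1}$ and $F_2$ in $\mathcal{C}_m$.

Suppose that, on all of $\mathcal{C}_m$, the map $\Phi_X$ is bijective in cohomological degrees $<t$ and injective in cohomological degree $t$. This holds for $t=-1$. The four lemmas, applied to the second sequence, give the same property for $F_1$ with $t+1$ in place of $t$. The first sequence then gives it for $F$. By induction on $t$, the map $\Phi_X$ is bijective on $\mathcal{C}_m$.\qed

\section{Application: the stable cohomology of the finite groups}\label{4}

From now on, $X$ is again $\Lambda^2$ or $S^2$, and $\Y_G$ denotes $\Y_{Sp}$ or $\Y_O$ accordingly.

\subsection{The general formula}
In view of Theorem \ref{dv}, the following result contains the first two theorems of the introduction. The second of them is the case $W=k$ of part (2).

\begin{thm}\label{main}
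\begin{enumerate}
\item For $F$ in $\Pc$, we have $\Ext^*_\F(k[X],F)\simeq\Ext^*_\Pc(F^\#,S^*\Y_G)$, naturally in $F$.
\item The bigraded algebra $\Ext^*_\F(k[X],S^*(W\otimes-))$ is isomorphic to $S^*(\Y_G(W))$, naturally in $W$.
\end{enumerate}
\end{thm}

\begin{proof}
The dual of $P_X$ is $S^*\Y_0$, for the elementary functor
$$\Y_0=Y\oplus\bigoplus_{i\ge1}I\otimes I^{(ri)}.$$
By Theorem \ref{comp} and duality,
$$\Ext^*_\F(k[X],F)\simeq\varinjlim_s\Ext^*_\Pc(F^{\#(rs)},S^*\Y_0).$$
The transition maps are injective, by Corollary \ref{iter}(3). By \eqref{list}, the functors $\Y_0^{[rs]}$ and $\Y_G$ agree in cohomological degrees $<q^s$. So for $i<q^s$, Corollary \ref{iter}(1) identifies the $s$th term, in cohomological degree $i$, with the finite dimensional space $\Ext^i_\Pc(F^\#,S^*\Y_G)$. The transition maps are therefore bijective in this range, which proves (1).

For (2), let $R$ be the algebra in question. By the above and Corollary \ref{iter}(2), for every $s$ it is naturally isomorphic to $S^*(\Y_G(W))$, as an algebra, in cohomological degrees $<q^s$. So the functor of indecomposables of $R$ is isomorphic to $\Y_G$, and in each cohomological degree the projection onto it has a natural section. These sections define a surjective morphism of algebras $S^*(\Y_G(W))\to R$. It is bijective by comparison of dimensions.
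\end{proof}

\subsection{Exterior and divided powers}
Let $L_n$ be the simplicial vector space whose homotopy is $k$, in dimension $n$. Put
$$\sigma_n(x,y)=\sum_{a,b}\dim\pi_aS^b(L_n)\,x^ay^b.$$
These series are those of the homology of $K(\mathbb{Z},n)$ with its weight grading, and are known from Cartan's computation \cite{Car}:
\begin{gather*}
\sigma_1=1+xy,\qquad\sigma_2=\frac1{1-x^2y},\qquad\sigma_3=\prod_{a\ge0}\frac1{1-x^{1+2^{a+1}}y^{2^a}},\\
\sigma_4=\prod_{a,b\ge0}\frac1{1-x^{1+2^b(1+2^{a+1})}y^{2^{a+b}}}.
\end{gather*}
Define sets $N_m(Z)$ by the following table.
$$\begin{array}{c|cccc}
Z&I&\Lambda^2&\Gamma^2&I\otimes I^{(j)}\\ \hline
N_1(Z)&\{1\}&\{2\}&\{1,2\}&\{2\}\\
N_2(Z)&\{2\}&\{3,4\}&\{2,3,4\}&\{4\}
\end{array}$$

\begin{prop}\label{series}
Let $(F^*,m)$ be $(\Lambda^*,1)$ or $(\Gamma^*,2)$. Then
$$\sum_{i,d}\dim\Ext^i_\F(k[X],F^d)\,z^iu^d=\prod_{Z\sh t}\ \prod_{n\in N_m(Z)}\sigma_n\big(z^{-1},z^{t+m\deg Z}u^{\deg Z}\big),$$
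where $Z\sh t$ runs over the summands in the definition of $\Y_G$.
\end{prop}

\begin{proof}
We use the d\'ecalage isomorphisms \cite[I.4.3.2]{Ill}, as in \cite{TR}. The normalized complex of $S^d(L_m\otimes-)$ is a bounded complex of injectives. Its only homology is $F^d$, in dimension $md$. So for $C$ in $\Pc_d$, the Yoneda lemma gives
$$\Ext^i_\Pc((F^d)^\#,C)\simeq\Ext^i_\Pc(C^\#,F^d)\simeq\pi_{md-i}C(L_m).$$
Apply this to the components of $S^*\Y_G$, and use Theorem \ref{main}. By the exponential property, it remains to check that $Z(L_m)$ is homotopy equivalent to $\bigoplus_{n\in N_m(Z)}L_n$.

This is clear for $I$ and $I\otimes I^{(j)}$. For $\Lambda^2$ and $\Gamma^2$, it follows by induction on $m$ from the isomorphism $\pi_*\Lambda^2(L_m)\simeq\pi_{*-2}\Gamma^2(L_{m-1})$ and the exact sequence $0\to\Lambda^2\to\Gamma^2\to I^{(1)}\to0$.
\end{proof}

For exterior powers, we obtain the following formulas.

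\begin{cor}
Put
$$\Pi=\prod_{j\ge0}\frac1{1-z^{2j}u^2}\prod_{i\ge1,\ j\ge0}\frac1{1-z^{q^i(2j+1)-1}u^{q^i+1}}.$$
The dimensions of $H^i(Sp_\infty(k);\Lambda^d)$ and of $H^i(O_\infty(k);\Lambda^d)$ are the coefficients of $z^iu^d$ in, respectively,
$$\Pi\cdot\prod_{t\ge1}(1+z^tu)\qquad\text{and}\qquad\Pi\cdot\frac{1+zu^2}{1-z}\prod_{t\ge2}(1+z^tu).$$
\end{cor}

\subsection{Schur functors}
For the symplectic groups and $q$ large enough, the answer can be read off from characters.

\begin{cor}
Let $\lambda$ be a partition of $d\le q$, and let $S_\lambda$ be the corresponding Schur functor. Then $\sum_i\dim H^i(Sp_\infty(k);S_\lambda)z^i$ is the coefficient of the Schur function $s_\lambda(y_1,y_2,\ldots)$ in
$$\prod_{t\ge1}\prod_a\frac1{1-z^ty_a}\ \prod_{j\ge0}\prod_{a<b}\frac1{1-z^{2j}y_ay_b}.$$
\end{cor}

\begin{proof}
The summands of $\mathcal{M}$ have degree greater than $q$, so they do not contribute. The functors $S^a$ and $S^a(\Lambda^2)$ have good filtrations \cite{Bof}, and so have their tensor products. Since $S_\lambda^\#$ is a Weyl functor, it has no higher extensions with them. The dimension of the space of morphisms is the multiplicity of $s_\lambda$ in the character. The displayed product is the graded character of $S^*(\Y_{Sp}/\mathcal{M})$.
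\end{proof}

\begin{thebibliography}{99}

\bibitem{Bof} G. Boffi, \emph{On some plethysms}, Adv. Math. \textbf{89} (1991).

\bibitem{Car} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem{Cha} M. Cha\l upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015).

\bibitem{DT} A. Djament and A. Touz\'e, \emph{Functor homology over an additive category}, preprint, 2021.

\bibitem{DV} A. Djament and C. Vespa, \emph{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem{FP} Z. Fiedorowicz and S. Priddy, \emph{Homology of classical groups over finite fields and their associated infinite loop spaces}, Lecture Notes in Math. 674, Springer, 1978.

\bibitem{FF} V. Franjou and E. Friedlander, \emph{Cohomology of bifunctors}, Proc. Lond. Math. Soc. \textbf{97} (2008).

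\bibitem{FFSS} V. Franjou, E. Friedlander, A. Scorichenko and A. Suslin, \emph{General linear and functor cohomology over finite fields}, Ann. of Math. \textbf{150} (1999).

\bibitem{FLS} V. Franjou, J. Lannes and L. Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994).

\bibitem{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997).

\bibitem{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem{Kuhn} N. Kuhn, \emph{A stratification of generic representation theory and generalized Schur algebras}, $K$-Theory \textbf{26} (2002).

\bibitem{Pham} V. T. Pham, \emph{Des applications des foncteurs strictement polynomiaux}, Ph.D. thesis, Universit\'e Paris 13, 2015.

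\bibitem{T10} A. Touz\'e, \emph{Cohomology of classical algebraic groups from the functorial viewpoint}, Adv. Math. \textbf{225} (2010).

\bibitem{T12} A. Touz\'e, \emph{Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem{T13} A. Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups \textbf{18} (2013).

\bibitem{TR} A. Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra \textbf{217} (2013).

\bibitem{V1} C. Vespa, \emph{The functor category $\Fq$}, arXiv:math/0606484.

\bibitem{V2} C. Vespa, \emph{Generic representations of orthogonal groups: projective functors in the category $\Fq$}, arXiv:0704.0502.

\end{thebibliography}

\end{document}
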